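\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Sharp Tail Approximations for Multivariate Rank Tests Based on Measure Transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb and Sen showed that rank distance covariance and rank energy, two distribution-free statistics built from optimal transport ranks, converge under the null hypothesis to weighted sums of chi-squares. They asked how fast this convergence is. We answer the question in terms of relative error, in every dimension and for the Halton ranks that they recommend. The ratio of the exact to the limiting tail probability at $x$ is $\exp\{O((1+x)^2/n)\}$, uniformly over $0\le x\le cn$. In the two-sample problem the same bound holds with the smaller sample size in place of $n$. We also compute the limit of the ratio when $x$ is of order $\sqrt n$. For the independence test and the balanced two-sample test, it follows that asymptotic $p$-values are uniformly accurate down to level $\alpha_n$ if and only if $\log(1/\alpha_n)=o(\sqrt n)$. The proofs use a zero-free region for the permanent, the parity of the leading eigenfunctions of the distance kernel, and a quadrature bound for Halton sequences that has no logarithmic factor.
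\end{abstract}

\section{Introduction}

This paper concerns the calibration of rank tests for two problems.

\noindent\textbf{(I) Testing for mutual independence}: decide from $n$ i.i.d.\ pairs in $\mathbb R^{d_1}\times\mathbb R^{d_2}$ whether the two components are independent.

\noindent\textbf{(II) Testing for equality of distributions}: decide whether two independent samples in $\mathbb R^d$, of sizes $m\le n$, come from the same law.

Building on the transport ranks of \cite{CGHH,HBCM}, Deb and Sen \cite{DS} proposed rank distance covariance for (I) and rank energy for (II). Both tests are exactly distribution-free and consistent. Theorems 4.1 and 4.3 of \cite{DS} state that the scaled statistics converge weakly under the null hypothesis, so that one table of critical values can serve all large sample sizes. The speed of convergence is raised as an open question in \cite[Appendix C.4]{DS} and studied there by simulation.

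A universal table is most useful when many hypotheses are tested at once, since very small $p$-values are then needed and are costly to simulate. Weak convergence says nothing about such $p$-values. Even a Kolmogorov bound of order $1/n$ is uninformative below level $1/n$. We therefore study the \emph{ratio} of the exact and limiting tails.

Let us describe the closest earlier work. Weak limits for transport rank statistics were obtained independently in \cite{SDH} and extended in \cite{SHDH,DBS}; see \cite{Ed} for spectral approximations of distance covariance. We know of no published rate for the two statistics of \cite{DS} in dimension above one. For degenerate $U$-statistics of independent observations, Bentkus and G\"otze \cite{BG} proved absolute error bounds of order $1/n$; see also \cite{LLSSX}. The nearest relative error result is due to Drton, Han and Shi \cite{DHS}. It covers the $U$-statistic version of (I) when $d_1=d_2=1$, on a range $x=o(n^\theta)$ with $\theta\le1/3$. Its proof uses a $U$-statistic representation that is not available for multivariate transport ranks. The moderate deviation theorem of \cite{LSX} for double-indexed permutation statistics concerns normal limits. Logarithmic large deviations for the univariate tests are treated in \cite{Ni}.

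Our contributions are as follows.

\noindent\textbf{(i) Relative error on the full scale}: the logarithm of the tail ratio is $O((1+x)^2/n)$ for $0\le x\le cn$ (Theorems \ref{th:I} and \ref{th:II}). The statistics themselves never exceed a constant multiple of $n$.

\noindent\textbf{(ii) The exact range of validity}: we identify the limit of the ratio at $x\sim s\sqrt n$ and show that it is not identically one (Theorem \ref{th:crit}). The range $o(\sqrt n)$ is wider than the usual Cram\'er range, which is $o(n^{1/3})$ for a squared norm. The gain comes from the symmetry of the cube.

\noindent\textbf{(iii) No loss from the Halton grid}: the classical discrepancy bound for this grid is $O((\log n)^d/n)$, but no logarithm appears in our results (Lemma \ref{lem:halton}).

Section \ref{sec:setup} introduces the statistics and their limits, and Section \ref{sec:main} states the main results. Section \ref{sec:disc} lists what remains open. Proofs are in Appendices \ref{app:proofs} and \ref{app:perm}, and the results we quote are collected in Appendix \ref{app:aux}.

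\section{Multivariate ranks and their limiting distributions}\label{sec:setup}

\subsection{Preliminaries: ranks and test statistics}

We write $|\cdot|$ for Euclidean and Hilbert norms and $\U^d$ for the uniform law on $[0,1]^d$. The positive constants $c,C$, and those implied by $O$, $\lesssim$ and $\asymp$, depend only on the dimensions and on the constants in (G1)--(G2) below.

Fix a grid $h_1,\dots,h_N\in[0,1]^d$. The ranks of $X_1,\dots,X_N\in\mathbb R^d$ are $h_{\pi(1)},\dots,h_{\pi(N)}$, where the permutation $\pi$ minimizes $\sum_i|X_i-h_{\pi(i)}|^2$. If there are several minimizers, we choose one uniformly at random. For i.i.d.\ data, exchangeability makes $\pi$ uniform. Thus our results need no assumption on the law of the data, not even absolute continuity.

In problem (I), put $N=m=n$ and rank the two components separately. With $(A_{kl})$ and $(A'_{kl})$ the doubly centered distance matrices of the two sets of ranks, the statistic is
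\[
T_N=n\,\mathrm{RdCov}_n^2=\frac1n\sum_{k,l}A_{kl}A'_{kl}.
\]
In problem (II), put $N=m+n$ and let $R_1,\dots,R_N$ be the pooled ranks. Set $a_i=\sqrt{n/(mN)}$ for the first sample and $a_i=-\sqrt{m/(nN)}$ for the second. The statistic is
\[
T_N=\frac{mn}{N}\,\mathrm{RE}_{m,n}^2=-\sum_{k,l}a_ka_l|R_k-R_l|.
\]
All probabilities are computed under the null hypothesis.

\subsection{Properties of the grid}

Let $\nu_N$ be the empirical measure of the grid, $\sigma_N=\nu_N-\U^d$, and $D_N=\sup_x|\sigma_N([0,x])|$. A function on the cube is \emph{symmetric} if it is invariant under each reflection $x_j\mapsto1-x_j$. The space $C^{d,1/2}$ consists of the functions whose derivatives of order at most $d$ are bounded and $\frac12$-H\"older. We use two properties of the grids.

\textbf{(G1)}: $D_N\lesssim(\log N)^d/N$.

\textbf{(G2)}: $|\int F\,d\sigma_N|\lesssim\|F\|_{C^{d,1/2}}/N$ for every symmetric $F$.

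The Halton point $h_i$ has $j$th coordinate $\sum_{l\ge1}\iota_{j,l}p_j^{-l}$, where $i=\sum_{l\ge1}\iota_{j,l}p_j^{l-1}$ is the expansion of $i$ in the $j$th prime base. The following lemma covers the grids recommended in \cite{DS}; see Appendix \ref{pf:halton} for a proof. One-dimensional results of this kind are due to Hellekalek and Larcher \cite{HL}.

\begin{lemma}\label{lem:halton}
The Halton grids in every dimension, and the grids $\{i/N\}$ in dimension one, satisfy \textup{(G1)} and \textup{(G2)}.
\end{lemma}

\subsection{Properties of the limiting distributions}

For $U\sim\U^d$ put $g(x)=\E|x-U|$ and $\gamma=\E g(U)$. Let $\K_d$ be the integral operator on $L^2(\U^d)$ with kernel
\[
k(x,y)=g(x)+g(y)-\gamma-|x-y|.
\]
Set $\K=\K_{d_1}\otimes\K_{d_2}$ in (I) and $\K=\K_d$ in (II). The weak limit found in \cite{DS} is $T_\infty=\sum_j\eta_jZ_j^2$, where the $\eta_j$ are the eigenvalues of $\K$ and the $Z_j$ are i.i.d.\ standard normal. We denote the largest eigenvalue by $\eta$ and its multiplicity by $r$. The far tail is governed by the corresponding eigenspace, which is described by the next lemma (proved in Appendix \ref{pf:eigen}).

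\begin{lemma}\label{lem:eigen}
The kernel $k$ is positive semidefinite and $\K_d$ has infinitely many positive eigenvalues. Let $\lambda$ be the largest.
\begin{itemize}
\item[(a)] Every eigenfunction $e$ for $\lambda$ satisfies $e(\mathbf 1-x)=-e(x)$.
\item[(b)] On symmetric functions, $\K_d$ has norm at most $\lambda/2$.
\item[(c)] There is an eigenfunction $e$ for $\lambda$ such that $e^2$ is symmetric, $\int e^2=1$ and $\int e^4\le3.37$.
\end{itemize}
\end{lemma}

\section{Accuracy of the limiting null distributions}\label{sec:main}

\subsection{Mutual independence and two-sample testing}

The following two theorems are proved together in Appendix \ref{pf:main}.

\begin{theorem}\label{th:I}
Let $d_1,d_2\ge1$ and let both grids satisfy \textup{(G1)--(G2)}. For all $n\ge C$ and $0\le x\le cn$,
\[
\left|\log\frac{\P(n\,\mathrm{RdCov}_n^2>x)}{\P(T_\infty>x)}\right|\le\frac{C(1+x)^2}{n}.
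\]
\end{theorem}

\begin{theorem}\label{th:II}
Let $d\ge1$ and let the grid satisfy \textup{(G1)--(G2)}. For all $n\ge m\ge C$ and $0\le x\le cm$,
\[
\left|\log\frac{\P\big(\frac{mn}{m+n}\mathrm{RE}_{m,n}^2>x\big)}{\P(T_\infty>x)}\right|\le\frac{C(1+x)^2}{m}.
\]
\end{theorem}

The ratio $m/n$ is unrestricted in Theorem \ref{th:II}. Recall that $m=n$ in problem (I). The next corollary is proved in Appendix \ref{pf:cor}.

\begin{corollary}\label{cor}
In both problems, the upper $\alpha$-quantile $q_\alpha$ of $T_\infty$ satisfies
\[
\P(T_N>q_\alpha)=\alpha\exp\{O(\log^2(e/\alpha)/m)\}\qquad\text{uniformly for }e^{-cm}\le\alpha<1.
\]
Moreover, $|\P(T_N>x)-\P(T_\infty>x)|\le Ce^{-cx}/m$ for all $x\ge0$. For the grids of Lemma \ref{lem:halton}, the Kolmogorov distance between $T_N$ and $T_\infty$ is not $o(1/n)$ in \textup{(I)}, nor in \textup{(II)} with $m=n$.
\end{corollary}

\subsection{The critical scale}

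In (I), let $U\sim\U^{d_1}$ and $U'\sim\U^{d_2}$ be independent. In (II), assume $m/N\to p\in(0,1/2]$, and let $U$ be a standardized Bernoulli$(p)$ variable independent of $U'\sim\U^d$. In this subsection we identify $\K$ in (II) with $\Pi\otimes\K_d$, where $\Pi$ is the orthogonal projection onto the span of $U$. For a unit eigenfunction $u=u(U,U')$ of $\K$ with eigenvalue $\eta$, define
\begin{equation}\label{eq:Psi}
\Psi(u)=\frac{\E u^4-3\E(\E[u^2|U])^2-3\E(\E[u^2|U'])^2+3+3\ip{u^2}{\K(\eta-\K)^{-1}u^2}}{24\eta^2}.
\end{equation}
The last term is well defined because $u^2$ is orthogonal to the leading eigenspace, by Lemma \ref{lem:eigen}(a). See Appendix \ref{pf:crit} for the proof of the following result.

\begin{theorem}\label{th:crit}
Assume \textup{(G1)--(G2)}. If $x/\sqrt N\to s\in(0,\infty)$, then
\[
\frac{\P(T_N>x)}{\P(T_\infty>x)}\longrightarrow\int e^{s^2\Psi(u)}\,du,
\]
where $du$ is the uniform law on the unit sphere of the leading eigenspace. The function $\Psi$ is not identically zero in \textup{(I)}, for any $d_1,d_2$. The same holds in \textup{(II)} for every $d$, for $p=1/2$ and for all other $p$ with at most one exception. In all these cases,
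\[
\sup_{0\le x\le x_N}\left|\frac{\P(T_N>x)}{\P(T_\infty>x)}-1\right|\longrightarrow0\quad\Longleftrightarrow\quad x_N=o(\sqrt N).
\]
\end{theorem}

\begin{remark}[Dimension one]
The operator $\K_1$ has eigenvalues $2/(\pi j)^2$ and eigenfunctions $\sqrt2\cos(\pi jx)$. The limit above is therefore $\exp(-37\pi^8s^2/3840)$ in \textup{(I)} with $d_1=d_2=1$, and $\exp(-\pi^4s^2/32)$ in \textup{(II)} with $d=1$ and $m=n$.
\end{remark}

\begin{remark}[Proof technique]
We write $T_N=|S|^2$ for a Hilbert-valued permutation sum $S$, and linearize $e^{z|S|^2}$ by a Gaussian integral (the Hubbard--Stratonovich identity). The moment generating function of $S$ is a permanent, and a theorem of Barvinok \cite{Ba} controls its logarithm. Deriving normal approximation from zero-free regions is a known method; see, e.g., \cite{MS}. The Gaussian integral must be truncated, which is easy to justify for negative $z$. A maximum principle extends the justification to the complex $z$ that we need. High frequencies are handled by adapting G\"otze's symmetrization \cite{Go} and the multiplicative inequality of \cite{BG} to tilted random permutations.
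\end{remark}

\section{Discussion}\label{sec:disc}

The limiting tables of \cite{DS} are valid, in relative terms, at all levels $\exp(-o(\sqrt m))$. In particular they can be used in a Bonferroni correction over $\exp(o(\sqrt m))$ hypotheses. Our constants depend on the dimensions, and the values given by the proof are too large for numerical use. At $x$ of order $m$ we determine only the order of the logarithm of the tail. We have not excluded the one exceptional ratio $p$ in Theorem \ref{th:crit}, and we do not treat the $K$-sample extensions of \cite{DS}.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:halton}}\label{pf:halton}

Proposition \ref{prop:KH} gives (G1) for Halton grids. It gives both properties for $\{i/N\}$, where $D_N=1/N$. It remains to prove (G2) for Halton grids. Let $F$ be symmetric with $\|F\|_{C^{d,1/2}}\le1$, and regard it as a function of independent uniform digits $\iota_{j,l}$.

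Let $\E_{j,l}$ average out the digits of coordinate $j$ beyond the $l$th. Put $\mathbb D_{j,0}=\E_{j,0}$ and $\mathbb D_{j,l}=\E_{j,l}-\E_{j,l-1}$ for $l\ge1$. Then $F-\int F=\sum_{l\ne0}F_l$, where $l=(l_1,\dots,l_d)$ and $F_l=\prod_j\mathbb D_{j,l_j}F$; the sums over cubes of indices converge uniformly. By the Chinese remainder theorem, $i\mapsto F_l(h_i)$ has period $q_l=\prod_jp_j^{l_j}$ and sums to zero over a period. So it suffices to show, for every interval $I$ of at most $q_l$ integers, that
\begin{equation}\label{eq:level}
\Big|\sum_{i\in I}F_l(h_i)\Big|\lesssim2^{-cl_*},\qquad l_*=\max_jl_j.
\end{equation}

Fix $Q\ge2$ with $\prod_jp_j\le2^{Q/2}$. One of the $d$ open intervals $(l_*Q^{-b-1},l_*Q^{-b})$, $0\le b<d$, contains no $l_j$. Hence there is $\Lambda\in[l_*Q^{-d},l_*]$ such that each $l_j$ is either at least $\Lambda$ or at most $\ell=\lfloor\Lambda/Q\rfloor$. Let $J=\{j:l_j\ge\Lambda\}\ne\emptyset$ and $\partial_J=\prod_{j\in J}\partial_j$.

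For $l_j\ge1$, the operator $\mathbb D_{j,l_j}$ averages integrals of $\partial_j$ over intervals inside the cell fixed by the first $l_j-1$ digits. Their mean signed length is $p_j^{-l_j}(\iota_{j,l_j}-(p_j-1)/2)$. We replace the mixed derivative by its average over cells of level $\ell$ in the coordinates of $J$. H\"older continuity gives
\[
F_l=q_l^{-1}\{WG+O(2^{-\ell/2})\},\qquad W=\prod_{j\in J}\Big(\iota_{j,l_j}-\frac{p_j-1}2\Big),\qquad G=\prod_{j\in J}\E_{j,\ell}\prod_{j\notin J}\big(p_j^{l_j}\mathbb D_{j,l_j}\big)\,\partial_JF.
\]
Both $W$ and $G$ are bounded. The function $G$ has mean zero, because $\partial_JF$ is odd under reflection of any coordinate in $J$. It depends on at most $\ell$ digits of each coordinate, so its period in $i$ is at most $2^{\Lambda/2}$. Its sum over any interval is therefore $O(2^{\Lambda/2})$.

The function $W$ changes only at multiples of $p_j^{l_j-1}\ge2^{\Lambda-1}$, $j\in J$. Thus $I$ splits into $O(q_l2^{-\Lambda})$ intervals on which $W$ is constant. The sum in \eqref{eq:level} is consequently $O(2^{-\Lambda/2}+2^{-\ell/2})$, as required.\qed

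\subsection{Proof of Lemma \ref{lem:eigen}}\label{pf:eigen}

The identity $|y|=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-s|y|^2})s^{-3/2}ds$ shows that $-|x-y|$ is strictly positive definite on signed measures of total mass zero. This proves the first assertion.

Let $\phi_d$ be the feature map of $k$ into its reproducing kernel Hilbert space. Then $\ip{\phi_d(x)}{\phi_d(y)}=k(x,y)$, $\int\phi_d=0$ and $|\phi_d(x)-\phi_d(y)|^2=2|x-y|$. The covariance operator $A_d$ of $\phi_d$ under $\U^d$ has the same nonzero spectrum as $\K_d$. A unit eigenvector $v$ of $A_d$ corresponds to the eigenfunction $\ip v{\phi_d(\cdot)}$, whose variance is the eigenvalue. For the rest of this proof, center the cube at the origin.

(b) A symmetric eigenfunction $\ip v{\phi_d(\cdot)}$ has the same variance on $[0,1/2]^d$ as on the whole cube. By homogeneity of the distance, the covariance of $\phi_d$ on this subcube has norm $\lambda/2$.

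(a) The operator $\K_d$ preserves the space of functions that are odd in the coordinates of a set $J$ and even in the others. For $J\ne\emptyset$ it acts on their restrictions to $[0,1/2]^d$ through the kernel
\[
\frac1{2\sqrt\pi}\int_0^\infty\prod_j\big(e^{-s(x_j-y_j)^2}\pm e^{-s(x_j+y_j)^2}\big)s^{-3/2}ds,
\]
with minus signs for $j\in J$. This kernel is positive a.e.\ and decreases strictly when $J$ grows. Replacing a test function by its absolute value shows that the largest eigenvalue also decreases strictly. Together with (b), this shows that $\lambda$ occurs only for $|J|=1$.

(c) For $d=1$ we have $e=\sqrt2\sin(\pi x)$ and $\int e^4=3/2$. Let $d\ge2$ and $J=\{1\}$, and write $e(x)=x_1h(x)$. Regard $h$ as a function on
\[
\Omega=\{y\in\mathbb R^3:|y|\le1/2\}\times[-1/2,1/2]^{d-1},
\]
with $|x_1|$ as the radius of the first block. Let $Y$ be uniform on $\Omega$. The radius $\varrho$ of its first block has density $24\varrho^2$, so
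\[
\E\varrho^2=\frac3{20},\qquad\E|Y|^{-2}=12\int_{[-1/2,1/2]^d}\frac{y_1^2}{|y|^2}\,dy=\frac{12}d.
\]
For independent uniform points on concentric spheres of radii $s,t$ in $\mathbb R^3$, the squared distance is uniform on $[(s-t)^2,(s+t)^2]$. The mean of $(v+w)^{-1/2}$ over $v$ in this interval is $\{\sqrt{(s+t)^2+w}-\sqrt{(s-t)^2+w}\}/(2st)$. The eigenvalue equation therefore becomes
\[
12\lambda h(y)=\E\big[h(Y)/|y-Y|\big],\qquad y\in\Omega.
\]
Its leading solution is positive and continuous, and is the limit of the normalized iterates of the constant function. The kernel $1/|\cdot|$ is a mixture of Gaussians, and Gaussian convolution preserves the property of being radially nonincreasing in each block. So $h$ has this property.

The Cauchy--Schwarz inequality gives $12\lambda\max h=12\lambda h(0)\le(12\,\E h^2/d)^{1/2}$. Harris's inequality for the independent block radii gives $\E[h|Y|^2]\le\E h\,\E|Y|^2$. Hence, by Jensen's inequality,
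\[
12\lambda\min h\ge\E h\,\big(d/4+\E|Y|^2\big)^{-1/2}=\E h\,(d/3+1/15)^{-1/2}.
\]
Let $\kappa=\max h/\min h$. Kantorovich's inequality $\E h^2/(\E h)^2\le(\kappa+1)^2/(4\kappa)$ now yields $\kappa^2\le4.4(\kappa+1)^2/(4\kappa)$, so $\kappa<2.3$. Using Harris's inequality again, and then Kantorovich's inequality for $h^2$,
\[
\frac{\int e^4}{(\int e^2)^2}=\frac{12\,\E[\varrho^2h^4]}{(\E h^2)^2}\le\frac95\cdot\frac{\E h^4}{(\E h^2)^2}\le\frac95\cdot\frac{(\kappa^2+1)^2}{4\kappa^2}<3.37.
\]
This completes the proof.\qed

\subsection{Proof of Theorems \ref{th:I} and \ref{th:II}}\label{pf:main}

We first fix notation and state three lemmas, which are proved in Appendix \ref{app:perm}. Throughout, $m$ is large.

Let $b_j=\phi_d(h_j)-\int\phi_d\,d\nu_N$, using the second grid in (I). In (I), let $a_i$ be the analogous centered feature of the first grid, divided by $\sqrt n$. In (II), $a_i$ is the scalar of Section \ref{sec:setup}. For a uniform permutation $\pi$,
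\[
T_N\overset d=T:=|S|^2,\qquad S=\sum_ia_i\otimes b_{\pi(i)}.
\]
Let $A_{d,N}$ be the covariance of $\phi_d$ under $\nu_N$. The covariance of $S$ is $\Sigma_N=\frac N{N-1}A_{d_1,N}\otimes A_{d_2,N}$ in (I) and $\frac N{N-1}A_{d,N}$ in (II). Put $\Sigma=A_{d_1}\otimes A_{d_2}$ or $A_d$ accordingly, and $\Delta=\Sigma_N-\Sigma$.

Let $E$ be the leading eigenspace of $\Sigma$. We write $\zeta=\zeta_1+\zeta_2$ for the decomposition along $E\oplus E^\perp$, and extend inner products bilinearly to complex vectors. Put $M(\zeta)=\E e^{\ip\zeta S}$, and let $K_j(\zeta)$ be the $j$th cumulant of $\ip\zeta S$ divided by $j!$. We use the same symbol for the associated symmetric multilinear form.

\begin{lemma}\label{lem:cov}
We have $\|\Delta\|_{\HS}^2\lesssim1/N$. Whenever $G_z=(I-2z\Sigma)^{-1}$ exists,
\[
|\tr(G_z\Delta)|\lesssim(1+|z|)^2\|G_z\|_{\rm op}/N.
\]
For unit vectors $u\in E$, $|\ip u{\Delta u}|+\sqrt m\,|K_3(u)|\lesssim m^{-3/4}$.
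\end{lemma}

Define the seminorm
\[
\|\zeta\|=\sqrt m\max\Big\{\max_{i,j}|\ip\zeta{a_i\otimes b_j}|,\ |(\Delta\zeta)_1|\Big\}\lesssim|\zeta|.
\]
Let $\xi$ be a standard Gaussian (isonormal) vector, independent of $\pi$. The feature maps are H\"older continuous, so Dudley's bound gives $\E\|\xi\|\lesssim1$. Gaussian concentration then gives $\E e^{c\|\xi\|^2}\lesssim1$. By Anderson's inequality, the same holds for every centered Gaussian vector with covariance at most a constant multiple of $I$. Put $z_*=1/(2\eta)$ and $q=\ip{\xi_2}{\Sigma_N\xi_2}$.

\begin{lemma}\label{lem:cum}
We have $\E e^{cT}\lesssim1$. On $\|\zeta\|<\sqrt m/6$ the function $K=\log M=\sum_{j\ge2}K_j$ is analytic, and
\begin{equation}\label{eq:cum}
|K_j(\zeta)|\le2m\big(6\|\zeta\|/\sqrt m\big)^j.
\end{equation}
Let $V(\zeta)=K(\zeta)-\frac\eta2\ip{\zeta_1}{\zeta_1}-\frac12\ip{\zeta_2}{\Sigma_N\zeta_2}$ and $\beta=(1+|\zeta_1|^2)/\sqrt m$. If $|\zeta_1|,\|\zeta_2\|\le c\sqrt m$, then
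\begin{equation}\label{eq:V}
|V(\zeta)|\lesssim\beta(1+\beta+\|\zeta_2\|)+\|\zeta_2\|^3/\sqrt m.
\end{equation}
If $\Re z\le z_*+c$, $|\zeta_1|\le c\sqrt m$ and $(1+|z|)^{3/2}R\le c\sqrt m$, then
\begin{equation}\label{eq:EV}
\E\big[|e^{zq+V(\zeta_1+\sqrt{2z}\xi_2)}|;\ \|\xi_2\|\le R\big]\lesssim\exp\{C(1+|z|)(1+|\zeta_1|^4)/m\}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $\omega(w)=\exp(-w^{400}/m^2)$, and let $\varkappa$ be the signed measure on $\mathbb R$ with Fourier transform $\omega(t)=\omega(it)$. For real $\theta$ with $\|\theta\|\le c\sqrt m$, let $\mu_\theta$ be the law of $T$ under the density $e^{\ip\theta S}/M(\theta)$. Then
\[
\sup_y|(\mu_\theta-\mu_\theta*\varkappa)(-\infty,y]|\lesssim1/m.
\]
\end{lemma}

Fix $0\le x\le cm$, and put $X=1+x$, $z_0=z_*(1-\frac1{2X})$ and $P_\infty=\P(T_\infty>x)$. By Proposition \ref{prop:tail}, $P_\infty\asymp X^{r/2-1}e^{-z_0x}$. Since $e^{zT}=\E_\xi e^{\sqrt{2z}\ip\xi S}$, we approximate $\E e^{zT}$ by
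\begin{equation}\label{eq:LR}
L_R(z)=\E[M(\sqrt{2z}\,\xi);\B_R],\qquad\B_R=\{|\xi_1|\le R,\ \|\xi_2\|\le R\}.
\end{equation}
This function is entire, because $\B_R$ is symmetric. Where $K$ is defined, the integrand equals $\exp\{z\eta|\xi_1|^2+zq+V(\sqrt{2z}\xi)\}$.

\medskip\noindent\textbf{Step 1: A truncated tilt.}
Let $R_0^2=C_0(X+\log m)$, and define
\[
p(S)=e^{-z_0T}\E_\xi[e^{\sqrt{2z_0}\ip\xi S};\B_{R_0}]=\P_\xi(\xi+\sqrt{2z_0}S\in\B_{R_0})\in[0,1].
\]
Both $|S|$ and $\|\xi\|$ have Gaussian tails. For a large constant $C_0$ we therefore have
\begin{equation}\label{eq:p}
\E(1-p(S))\le m^{-3}e^{-(z_*+1)x}.
\end{equation}
We choose the constant in $x\le cm$ small enough that Lemmas \ref{lem:cum} and \ref{lem:smooth} apply on $\B_{R_0}$.

The measure $\mu(dy)=\E[e^{z_0T}p(S);T\in dy]$ is the mixture $\E_\xi[M(\theta)\mu_\theta;\B_{R_0}]$, where $\theta=\sqrt{2z_0}\xi$. By \eqref{eq:EV}, its total mass satisfies
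\begin{equation}\label{eq:mass}
\mu(\mathbb R)=L_{R_0}(z_0)\lesssim X^{r/2}e^{Cx^2/m}.
\end{equation}

\medskip\noindent\textbf{Step 2: The range $x^2\ge c_1m\log m$.}
Here $c_1>0$ is any fixed constant; it will be chosen in Step 5. In this range, powers of $m$ are $e^{O(x^2/m)}$. The upper bound follows from \eqref{eq:p}, \eqref{eq:mass} and $\P(T>x)\le e^{-z_0x}\mu(\mathbb R)+\E(1-p(S))$.

For the lower bound, fix a unit vector $u\in E$ and let $Y=\ip uS$. By \eqref{eq:cum}, the second derivative of $s\mapsto K(su)$ is of order one for $|s|\le c\sqrt m$. So there is $s\asymp\sqrt x$ for which $Y$ has mean $\sqrt x$ under the tilt $e^{sY}$. The tilted log-characteristic function of $Y-\sqrt x$ is $-\sigma^2t^2/2+O(|t|^3/\sqrt m)$ for $|t|\le c\sqrt m$, with $\sigma\asymp1$.

By Proposition \ref{prop:esseen}, the tilted law is within $O(m^{-1/2})$ of a normal law in Kolmogorov distance. It therefore gives mass at least $m^{-1/2}$ to $(\sqrt x,\sqrt x+C/\sqrt m]$. Using \eqref{eq:V} and $\eta s^2/2-s\sqrt x\ge-z_*x$, we get
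\[
\P(T>x)\ge\P(Y>\sqrt x)\gtrsim m^{-1/2}e^{K(su)-s\sqrt x}\ge e^{-z_*x-Cx^2/m}.
\]
This proves the theorems in this range. From now on, $x^2\le c_1m\log m$.

\medskip\noindent\textbf{Step 3: An inversion formula.}
Put $t_0=m^{1/100}$ and $R^2=Xm^{1/50}$. Let $\int_{(s)}$ denote integration over the segment $\Re z=s$, $|\Im z|\le t_0/2$. We claim that
\begin{equation}\label{eq:inv}
\P(T>x)=\frac1{2\pi i}\int_{(z_0)}e^{-zx}L_R(z)\,\omega(z-z_0)\frac{dz}z+O\Big(P_\infty\frac{Xe^{Cx^2/m}}m\Big).
\end{equation}
In any fixed vertical strip, $\omega(z-z_0)$ is bounded, and it is at most $\exp(-|\Im z|^{400}/(2m^2))\le e^{-cm^2}$ when $|\Im z|\ge t_0/2$. The other factors in our integrands are at most $e^{Cm}$ on the ends of the segments. We may thus ignore these ends when moving contours, here and in Step 5.

Let $\tilde L(z)=\E[e^{zT}p(S)]$. The function $e^{-z_0y}\mathbf 1(y>x)$ has total variation $2e^{-z_0x}$. Its integral against $\mu$ is $\E[p(S);T>x]$. By Fourier inversion, its integral against $\mu*\varkappa$ is the integral in \eqref{eq:inv} with $\tilde L$ in place of $L_R$, taken over the whole line. As $|\tilde L|\le\mu(\mathbb R)$ on that line, the part outside the segment is negligible. Lemma \ref{lem:smooth}, \eqref{eq:p} and \eqref{eq:mass} now give \eqref{eq:inv} with $\tilde L$ in place of $L_R$.

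Next let $F(z)=\E e^{zT}-L_R(z)$. For $z\le0$ we have $|M(\sqrt{2z}\xi)|\le1$, so $|F(z)|\le\P(\B_R^c)\lesssim e^{-cR^2}$. On the square $[-t_0,0]+i[0,t_0]$, \eqref{eq:EV} gives $\log|F|\le C+Ct_0^3R^4/m\le CX$. The harmonic function
\[
H(-s+it)=\sin(\pi s/t_0)\,\frac{\sinh(\pi(1-t/t_0))}{\sinh\pi}
\]
is at most one on the bottom side of the square and vanishes on the other sides. Since $\log|F|$ is subharmonic, $\log|F|\le CX-cR^2H$ throughout the square. For $0\le t\le t_0/2$ we have $H(-1+it)\gtrsim1/t_0$. Using also complex conjugation,
\[
|F(-1+it)|\le\exp(-cXm^{1/100}),\qquad|t|\le t_0/2.
\]
Together with \eqref{eq:p}, this gives $|\tilde L-L_R|\lesssim m^{-3}e^{-(z_*+1)x}$ on that segment and at $z=0$. Now move the integral of $\tilde L-L_R$ from $\Re z=z_0$ to $\Re z=-1$. The new integral and the residue at zero are both $O(m^{-2}e^{-z_*x})$. This proves \eqref{eq:inv}.

\medskip\noindent\textbf{Step 4: The range $X\le m^{0.46}$.}
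Let $L(z)=\E e^{zT_\infty}=\E e^{z\ip\xi{\Sigma\xi}}$, and put
\[
W(\zeta)=K(\zeta)-\tfrac12\ip\zeta{\Sigma\zeta}=V(\zeta)+\tfrac12\ip{\zeta_2}{\Delta\zeta_2}.
\]
Let $\P_0$ be the law of $\xi$ tilted by $e^{z_0\ip\xi{\Sigma\xi}}/L(z_0)$. It is Gaussian with covariance $G_{z_0}$. Under it, $\xi_1$ has covariance $2XI$ and $\xi_2$ has bounded covariance, so $\P_0(\B_R^c)\lesssim\exp(-cm^{1/50})$. Also $L(z_0)\asymp X^{r/2}$.

Fix $z=z_0+it$ with $|t|\le t_0/2$. On $\B_R$, \eqref{eq:V} gives $|V(\sqrt{2z}\xi)|\lesssim m^{-1/200}(1+\|\xi_2\|)$. Under $\P_0$, the real quadratic form $\ip{\xi_2}{\Delta\xi_2}$ has mean $\tr\Delta+O(\|\Delta\|_{\HS})$ and standard deviation $O(\|\Delta\|_{\HS})$. Both are $O(m^{-1/2})$ by Lemma \ref{lem:cov}. Consequently, on $\B_R$ and for each fixed $p<\infty$, the $L^p(\P_0)$ norms of $W(\sqrt{2z}\xi)$ and $e^{W(\sqrt{2z}\xi)}$ are $O(m^{-1/200})$ and $O(1)$ respectively.

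For a large fixed $J$, use $|e^W-\sum_{j<J}W^j/j!|\le|W|^J(1+|e^W|)$. Then replace $W$ by the polynomial
\[
W_J(\zeta)=\tfrac12\ip\zeta{\Delta\zeta}+K_3(\zeta)+\dots+K_J(\zeta).
\]
By \eqref{eq:cum}, this changes $W$ by $O(m^{1-J/4})$ on $\B_R$. Finally, drop the restriction to $\B_R$ by the Cauchy--Schwarz inequality. The result is
\begin{align*}
L_R(z)&=\sum_{j<J}\frac1{j!}\E\big[e^{z\ip\xi{\Sigma\xi}}W_J(\sqrt{2z}\xi)^j\big]+O(X^{r/2}m^{-3})\\
&=L(z)\sum_{j<J}\frac{\E W_J(\zeta)^j}{j!}+O(X^{r/2}m^{-3}),\qquad\zeta=(2zG_z)^{1/2}\xi.
\end{align*}
The identity between the two sums is a change of variables for real $z\in(0,z_*)$, and extends by analyticity to $0<\Re z<z_*$.

Put $\rho=1+|z-z_*|^{-1}$, so that $\|G_z\|_{\rm op}\lesssim\rho\lesssim X\le\sqrt m$. The operator $G_z$ is uniformly bounded on $E^\perp$. Thus the $L^p$ norms of $|\zeta_1|$ and $\|\zeta_2\|$ are $O(\sqrt{|z|\rho})$ and $O(\sqrt{|z|})$. Up to factors $|z|^C$, Lemma \ref{lem:cov} and \eqref{eq:cum} give the following bounds.
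\begin{itemize}
\item The form $\ip\zeta{\Delta\zeta}$ has mean $2z\tr(G_z\Delta)=O(\rho/m)$ and $L^p$ norm $O(\rho/\sqrt m)$.
\item The term $K_3(\zeta)$ has mean zero and $L^p$ norm $O(\rho/\sqrt m)$. Indeed, $K_3(\zeta_1)$ is of order $\rho^{3/2}m^{-5/4}$, and every other term of its multilinear expansion contains $\zeta_2$.
\item For $j\ge4$, the term $K_j(\zeta)$ has $L^p$ norm $O(\rho^2/m)$.
\end{itemize}
Hence $|\E W_J(\zeta)^j|\lesssim|z|^C\rho^2/m$ for $1\le j<J$.

Since $\Sigma$ has infinitely many positive eigenvalues, $|L(z)|\lesssim\rho^{r/2}(1+|t|)^{-B}$ for every fixed $B$. It follows that
\[
\int_{(z_0)}|L_R(z)-L(z)|\,|dz|\lesssim X^{r/2+1}/m.
\]
So replacing $L_R$ by $L$ in \eqref{eq:inv} costs $O(P_\infty X^2/m)$. As $|1-\omega(it)|\le t^{400}/m^2$, removing $\omega$ and extending the integral to the whole line costs $O(P_\infty X/m^2)$. The remaining integral equals $P_\infty$. Thus $\P(T>x)=P_\infty(1+O(X^2/m))$.

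\medskip\noindent\textbf{Step 5: The range $X\ge m^{0.46}$, $x^2\le c_1m\log m$.}
Choose $c_1$ so that each of the finitely many factors $e^{Cx^2/m}$ in this step and in \eqref{eq:inv} is at most $m^{1/100}$. In \eqref{eq:LR}, write $\xi_1=\sqrt{(x+y)/\eta}\;u$ with $u$ uniform on the unit sphere of $E$, and put $z=z_*+w$. With $c_r=z_*^{r/2-1}/\Gamma(r/2)$, the main term of \eqref{eq:inv} equals $c_rx^{r/2-1}e^{-z_*x}\,\mathcal I$, where
\begin{gather*}
\mathcal I=\frac1{2\pi i}\int_{(z_0-z_*)}\int_{-x}^{\eta R^2-x}e^{wy}\mathcal A(w,y)\,dy\,dw,\\
\mathcal A(w,y)=\Big(1+\frac yx\Big)^{r/2-1}\frac{z_*}z\,\omega(z-z_0)\,\E_{u,\xi_2}\big[e^{zq+V(\sqrt{2z}\xi)};\|\xi_2\|\le R\big].
\end{gather*}
Fix a small $c_2>0$. The function $\mathcal A$ is analytic for $|\Re w|\le c_2$, $|\Im w|\le t_0/2$ and complex $|y|\le x/2$. By \eqref{eq:EV}, $|\mathcal A|\lesssim|1+y/x|^{r/2-1}\exp(m^{0.08})$ there, and also for the same $w$ and all real $y$ in the range of integration. For $|w|\le c_2$ and $|y|\le x/2$, \eqref{eq:EV} gives the better bound $|\mathcal A|\lesssim m^{1/100}$.

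Let $\Lambda=m^{1/4}$. For real $|y|>c_2\Lambda$, move $w$ to $\Re w=-c_2\operatorname{sign}y$. This part of $\mathcal I$ is $O(e^{-c\Lambda})$. Next, for each $w$, translate the $y$-segment $[-c_2\Lambda,c_2\Lambda]$ by $\Lambda w$, using Cauchy's theorem. On the connecting segments $y=\pm c_2\Lambda+s\Lambda w$, $0\le s\le1$, move $w$ to $\Re w=\mp c_2/2$. There $|e^{wy}|\le e^{-c_2^2\Lambda/4}$, so these segments also contribute $O(e^{-c\Lambda})$. On the translated segment, move $w$ to $w=-y/(2\Lambda)+it$. We obtain
\[
\mathcal I=\frac1{2\pi}\int_{|y|\le c_2\Lambda}\int_{|t|\le t_0/2}e^{-y^2/(4\Lambda)-\Lambda t^2}\mathcal A(w,y+\Lambda w)\,dt\,dy+O(e^{-c\Lambda}).
\]
The weight is a probability density on $\mathbb R^2$, and the region $|t|>c_2/4$ contributes $O(e^{-c\Lambda})$. Elsewhere, Cauchy's estimate bounds $|\mathcal A(w,y+\Lambda w)-\mathcal A(0,0)|$ by $Cm^{1/100}(|w|+\Lambda/x)$. Therefore $\mathcal I=\mathcal A(0,0)+O(m^{1/100-1/8})$.

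It remains to evaluate $\mathcal A(0,0)$, where the argument of $V$ is $\sqrt x\,u/\eta+\xi_2/\sqrt\eta$. Define $v_u\in E^\perp$ by $\ip{v_u}\zeta=3K_3(u,u,\zeta)$ for $\zeta\in E^\perp$. Then $|v_u|\lesssim m^{-1/2}$. On $\|\xi_2\|\le\log m$, Lemma \ref{lem:cov} and \eqref{eq:cum} give
\[
V=x^2\eta^{-4}K_4(u)+x\eta^{-5/2}\ip{v_u}{\xi_2}+O(m^{-1/5}),
\]
because each omitted term is $O(m^{-1/4}(\log m)^C)$. By \eqref{eq:V} and \eqref{eq:fern} below, the event $\|\xi_2\|>\log m$ contributes $O(e^{-c\log^2m})$, both before and after this replacement.

The remaining Gaussian integral is explicit. With $\perp$ denoting compression to $E^\perp$, it equals $\det(I-\Sigma_N^\perp/\eta)^{-1/2}\int e^{x^2\Psi_N(u)}du$, where
\begin{equation}\label{eq:PsiN}
\Psi_N(u)=\eta^{-4}\Big\{K_4(u)+\tfrac12\ip{v_u}{(\eta-\Sigma_N^\perp)^{-1}v_u}\Big\}=O(1/m).
\end{equation}
Replacing $\Sigma_N$ by $\Sigma$ changes the logarithm of the determinant by $O(|\tr\Delta|+\|\Delta\|_{\HS})=O(m^{-1/2})$. The integral over $u$ lies between $m^{-1/100}$ and $m^{1/100}$. Comparing with Proposition \ref{prop:tail}, we conclude that
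\begin{equation}\label{eq:ratio}
\frac{\P(T>x)}{P_\infty}=\big(1+O(m^{-1/10})\big)\int e^{x^2\Psi_N(u)}du.
\end{equation}
Since $X^2/m\ge m^{-0.08}$, the logarithm of this ratio is $O(X^2/m)$. Steps 2, 4 and 5 cover all $0\le x\le cm$.\qed

\subsection{Proof of Theorem \ref{th:crit}}\label{pf:crit}

Let $(c_{ij})$ be an array with zero row and column sums, and let $Y=\sum_ic_{i\pi(i)}$. We expand powers of $Y$ according to which indices coincide, and sum out the indices that occur only once. This gives
\begin{equation}\label{eq:third}
\E Y^2=\frac1{N-1}\sum c_{ij}^2,\qquad\E Y^3=\frac N{(N-1)(N-2)}\sum c_{ij}^3.
\end{equation}
Suppose the array is bounded. Put $Q=(\sum c_{ij}^2)^2$ and $Q'=\sum_i(\sum_jc_{ij}^2)^2+\sum_j(\sum_ic_{ij}^2)^2$. Up to $O(1)$, the index patterns $(4)$, $(2,2)$ and $(2,1,1)$ contribute $\sum c_{ij}^4/N$, $3(Q-Q')/(N(N-1))$ and $6Q/N^3$ to $\E Y^4$. The other two patterns contribute $O(1)$. The fourth cumulant of $Y$ is therefore
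\[
N^{-1}\sum c_{ij}^4-3N^{-2}Q'+3N^{-3}Q+O(1).
\]
Apply these formulas to $c_{ij}=\sqrt N\ip u{a_i\otimes b_j}$, for a unit vector $u\in E$. This array is bounded because $m\asymp N$. Its limit is $\sqrt\eta$ times the unit eigenfunction corresponding to $u$. Weak convergence of the grids and continuity of the feature maps show that $N\Psi_N(u)$ in \eqref{eq:PsiN} converges to \eqref{eq:Psi}, uniformly in $u$. The first assertion now follows from \eqref{eq:ratio}.

In (I), take $u=e\otimes e'$ with $e,e'$ from Lemma \ref{lem:eigen}(c). Let $\tau,\tau'\in[1,3.37]$ be their fourth moments. The doubly centered part of $u^2$ has squared norm $(\tau-1)(\tau'-1)$. By Lemma \ref{lem:eigen}(b), it lies in an invariant subspace on which $\K\le\eta/4$, and hence $\K(\eta-\K)^{-1}\le1/3$. Thus
\[
24\eta^2\Psi(u)\le\tau\tau'-3\tau-3\tau'+3+(\tau-1)(\tau'-1)=2\{(\tau-2)(\tau'-2)-2\}<0,
\]
since $1.37^2<2$.

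In (II), take $u=Ue(U')$. Here $\E U^4=1+(\E U^3)^2$ and $(\E U^3)^2=(1-2p)^2/(p(1-p))$. So $24\eta^2\Psi(u)$ is an affine function of $(1-2p)^2/(p(1-p))$, and it equals $-2\tau$ at $p=1/2$. It vanishes for at most one $p\in(0,1/2)$.

If $\Psi\not\equiv0$, then $\int e^{s^2\Psi}du$ is strictly convex in $s^2$. It therefore differs from one for arbitrarily small $s>0$. This proves that $x_N=o(\sqrt N)$ is necessary. Theorems \ref{th:I} and \ref{th:II} show that it is sufficient.\qed

\subsection{Proof of Corollary \ref{cor}}\label{pf:cor}

The first claim follows from $q_\alpha\lesssim\log(e/\alpha)$. For the second, use $|e^y-1|\le|y|e^{|y|}$ when $x\le cm$ with $c$ small. When $x>cm$, use the exponential tails of $T_N$ and $T_\infty$.

By dominated convergence, a Kolmogorov distance of $o(1/n)$ would then imply $N(\E T_N-\E T_\infty)\to0$. Now $\E T_N=\tr\Sigma_N$, and by \eqref{eq:energy} below,
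\[
\tr A_{d,N}=\iint|x-y|\,d\nu_Nd\nu_N=\gamma+\frac2N\sum_{i\le N}(g(h_i)-\gamma)+o(1/N).
\]
The sums are bounded by (G2). Hence, up to $o(1)$, $N(\E T_N-\E T_\infty)$ is a positive constant plus a positive combination of such sums, one for each grid. For the grid $\{i/N\}$ the sum tends to zero, which settles the case where no Halton grid is used. Otherwise, consider a subsequence along which the Halton points $h_N$ tend to the origin. The increments of each Halton sum then tend to $g(0)-\gamma$. This is positive, because $g$ is convex, symmetric and nonconstant. So $N(\E T_N-\E T_\infty)$ does not converge.\qed

\section{Some results on permutation statistics}\label{app:perm}

\subsection{Proof of Lemma \ref{lem:cov}}

We first consider a single grid and drop the subscript $d$. The derivatives of order $j\le d$ of the Euclidean norm are $O(|y|^{1-j})$, so they are locally integrable. Translation by a small vector $h$ changes them by $O(|h|\log(1/|h|))$ in $L^1$ of a bounded set; this follows by splitting at $|y|=2|h|$. Hence $x\mapsto|x-\cdot|$ is a $C^{d,1/2}$ map into $L^1(\U^d)$. The same is then true of $x\mapsto k(x,\cdot)$. In particular, $g$ and the leading eigenfunctions belong to $C^{d,1/2}$.

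We claim that, for $\psi\in\{1,g\}$,
\begin{equation}\label{eq:energy}
\Big|\iint\psi(x)|x-y|\,d\sigma_N(x)\,d\sigma_N(y)\Big|\lesssim D_N^{1+1/(2d)}=o(1/N).
\end{equation}
Let $f_\epsilon(y)=(|y|^2+\epsilon^2)^{1/2}$. The derivatives of order $j$ of $\partial_\epsilon f_\epsilon$ are $O(\epsilon f_\epsilon^{-1-j})$. Their integrals over $j$-dimensional faces are bounded uniformly in $\epsilon$ and under translation. Proposition \ref{prop:KH} and integration in $\epsilon$ show that replacing $|\cdot|$ by $f_\epsilon$ in \eqref{eq:energy} costs $O(\epsilon D_N)$. Applying the same proposition in both variables bounds the smoothed integral by $CD_N^2\epsilon^{1-2d}$. The choice $\epsilon=D_N^{1/(2d)}$ proves the claim.

Put $\bar\phi=\int\phi\,d\nu_N$, so that $A_N-A=\int\phi\otimes\phi\,d\sigma_N-\bar\phi\otimes\bar\phi$. By \eqref{eq:energy}, $|\bar\phi|^2=o(1/N)$. The squared Hilbert--Schmidt norm of the first term is $\iint k^2\,d\sigma_Nd\sigma_N$. Expanding $k^2$ gives terms of the form \eqref{eq:energy}, together with products of $C^{d,1/2}$ functions of $x$ and of $y$. The latter contribute $O(D_N^2)$. Thus $\|A_N-A\|_{\HS}^2\lesssim1/N$.

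Let $G=(I-wA)^{-1}=I+wA+w^2AGA$. Then $\tr(G(A_N-A))=\int F\,d\sigma_N-\ip{\bar\phi}{G\bar\phi}$, where
\[
F(x)=k(x,x)+w\int k(x,y)^2dy+w^2\iint k(x,y)k(x,y')\ip{\phi(y)}{G\phi(y')}\,dy\,dy'.
\]
The function $F$ is symmetric, since reflections preserve $k$ and $\U^d$. The first paragraph, with $k^2$ expanded as above, gives $\|F\|_{C^{d,1/2}}\lesssim(1+|w|)^2\|G\|_{\rm op}$. By (G2),
\begin{equation}\label{eq:res}
|\tr(G(A_N-A))|\lesssim(1+|w|)^2\|G\|_{\rm op}/N.
\end{equation}
The factor $N/(N-1)$ changes $\Sigma_N$ by $O(1/N)$ in trace norm. So the first two assertions hold in (II). In (I), up to the same error,
\[
\Delta=(A_{d_1,N}-A_{d_1})\otimes A_{d_2,N}+A_{d_1}\otimes(A_{d_2,N}-A_{d_2}).
\]
The Hilbert--Schmidt bound follows at once. For the trace of $G_z$ against the first term, use an eigenbasis of $A_{d_2}$. The trace becomes a combination of traces of the form \eqref{eq:res}, with $|w|\lesssim|z|$, $\|G\|_{\rm op}\le\|G_z\|_{\rm op}$, and nonnegative weights summing to $\tr A_{d_2,N}\lesssim1$. The second term is treated in the same way.

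Finally, by Proposition \ref{prop:KH}, the moments of order at most three of leading eigenfunctions differ by $O(D_N)$ under $\nu_N$ and $\U^d$. With (G1), this bounds $\ip u{\Delta u}$. The third moments under $\U^d$ vanish by Lemma \ref{lem:eigen}(a). Summing over $j$ first in \eqref{eq:third} therefore gives $|K_3(u)|\lesssim D_N\sum_i|a_i|^3\lesssim D_N/\sqrt m$.\qed

\subsection{Proof of Lemma \ref{lem:cum}}

The number $N!\,M(\zeta)$ is the permanent of the matrix with entries $\exp\ip\zeta{a_i\otimes b_j}$. If $\|\zeta\|\le\sqrt m/6$, these entries are within $e^{1/6}-1<0.195$ of one. So $M$ has no zeros on this convex set, by Proposition \ref{prop:barv}. In both problems $|\ip\zeta S|\le2\sqrt m\|\zeta\|$; in (II) this uses $\sum_i|a_i|=2m\max_i|a_i|$. Thus $\Re K\le m$ on the same set. Carath\'eodory's coefficient bound on complex lines through the origin gives \eqref{eq:cum}.

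For real $\theta$ we get $\log M(\theta)\lesssim\|\theta\|^2$, by \eqref{eq:cum} if $\|\theta\|\le\sqrt m/12$ and by the bound on $|\ip\theta S|$ otherwise. Hence $\E e^{cT}=\E M(\sqrt{2c}\,\xi)\lesssim1$.

Next,
\[
V(\zeta)=\tfrac12\ip{\zeta_1}{\Delta\zeta_1}+\ip{\zeta_1}{\Delta\zeta_2}+\sum_{j\ge3}K_j(\zeta).
\]
By Lemma \ref{lem:cov}, the first term and $K_3(\zeta_1)$ are $O(|\zeta_1|^2m^{-3/4})$. The second term is at most $|\zeta_1|\|\zeta_2\|/\sqrt m$ in modulus. Polarization of \eqref{eq:cum} gives $|K_3(\zeta)-K_3(\zeta_1)|\lesssim(|\zeta_1|^2\|\zeta_2\|+\|\zeta_2\|^3)/\sqrt m$. The remaining terms sum to $O((|\zeta_1|^4+\|\zeta_2\|^4)/m)$. This proves \eqref{eq:V}.

For large $m$, the operator $\Sigma_N^\perp$ has bounded trace and norm at most $\eta-c$. H\"older's inequality and the Gaussian tail of $\|\xi_2\|$ give
\begin{equation}\label{eq:fern}
\E\exp\{(z_*+c)q+s\|\xi_2\|+c\|\xi_2\|^2\}\lesssim e^{Cs^2},\qquad s\ge0.
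\end{equation}
For $\zeta_2=\sqrt{2z}\xi_2$ with $\|\xi_2\|\le R$, the cubic term in \eqref{eq:V} is at most a small multiple of $\|\xi_2\|^2$. Taking $s=C|z|^{1/2}\beta$ in \eqref{eq:fern} proves \eqref{eq:EV}.\qed

\subsection{Proof of Lemma \ref{lem:smooth}}

\noindent\textbf{Step 1: Independent signs.}
Choose $m_0=\lfloor m/2\rfloor$ disjoint pairs of indices $(I_k,I'_k)$. In (I), choose them uniformly at random. In (II), fix them with one index from each sample. Starting from a uniform permutation $\pi_0$, swap the values in each pair independently with probability $1/2$. The result is again uniform, and
\[
S=S_0+\sum_{k\le m_0}\varepsilon_kw_k,\qquad w_k=\tfrac12(a_{I_k}-a_{I'_k})\otimes(b_{\pi_0(I_k)}-b_{\pi_0(I'_k)}).
\]
Here the $\varepsilon_k$ are fair signs. They are independent of the \emph{environment}, meaning the pairs and $\pi_0$, which determines $S_0$ and the $w_k$. The numbers $B_{kl}=4m\ip{w_k}{w_l}$ are bounded.

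Fix the environment and disjoint index sets $J,J'$, and put $S_J=\sum_{k\in J}\varepsilon_kw_k$. Let $\vartheta_k$ be i.i.d.\ with characteristic function $\cos^2(t/2)$. If $|f_1|,|f_2|\le1$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:symm}
\big|\E f_1(S_J)f_2(S_{J'})e^{it\ip{S_J}{S_{J'}}}\big|^4\le\Gamma(t):=\E\exp\Big(\frac{it}m\sum_{k\in J,\,l\in J'}\vartheta_kB_{kl}\vartheta_l\Big).
\end{equation}

\noindent\textbf{Step 2: A bound for $\Gamma$.}
Put $s=8\cdot402$, and suppose $|J|,|J'|\ge m_0/10$. We show that, outside a set of environments of probability $e^{-cm}$,
\begin{equation}\label{eq:Gamma}
\Gamma(t)\lesssim\min(|t|,m/|t|)^{-s/2}\qquad\text{for all }t\ne0.
\end{equation}
Call a pair of tuples in $J^s\times(J')^s$ \emph{good} if the corresponding $s\times s$ submatrix of $B$ has determinant at least $c_0$ in modulus. For distinct indices, this submatrix is, up to a factor in $[1,2]$, a fixed continuous function of sampled grid points. These points converge in law to independent uniform points. The determinant is not identically zero: when the two tuples use the same points it is a Gram determinant, and the feature differences span an infinite-dimensional space. So for small $c_0$, the expected proportion of good pairs is bounded below.

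This proportion is a function of at most two independent samples without replacement, each of size $2m_0$. Replacing one sampled value, or swapping two, changes it by $O(1/m)$. By the Azuma--Hoeffding inequality, it is at least $c$ except with probability $e^{-cm}$.

A family of $s$-tuples of density $c$ in $J^s$ contains $c|J|/s^2$ disjoint tuples, because every member meets a maximal disjoint subfamily. Hence, for any $1\le\ell\le cm$, there are $\ell$ disjoint column tuples, each of which forms good pairs with $\ell$ disjoint row tuples.

Put $\tau=|t|/m$; we may assume $1\le|t|\le m$. Integrating out the $\vartheta_l$, $l\in J'$, writes $\Gamma$ as the expectation of a product of squared cosines. Keep only the factors in the $\ell$ column tuples. By the arithmetic--geometric mean inequality, $\Gamma$ is at most the expectation for one of these tuples with each factor raised to the power $\ell$. That is the same expression as $\Gamma$, with only $s$ columns and with each of their $\vartheta_l$ replaced by a sum of $\ell$ copies. Repeating the argument for the rows gives
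\[
\Gamma(t)\le\E\prod_{j=1}^s\cos^{2\ell}\big(\tau(B_0^\top Y)_j/2\big).
\]
Here $B_0$ is a good submatrix, and $Y_1,\dots,Y_s$ are independent sums of $\ell$ copies of $\vartheta_1$.

Take $\ell=\lfloor\min(cm,\tau^{-3/2})\rfloor$. By Hoeffding's inequality, $\P(|Y|>c/\tau)\lesssim\exp(-c\tau^{-1/2})\lesssim\tau^{s/2}$. If $|Y|\le c/\tau$, the product is at most $\exp(-c\ell\tau^2|Y|^2)$, since $B_0$ and $B_0^{-1}$ are bounded. Every atom of $Y_1$ is $O(\ell^{-1/2})$, and $\ell\tau^2\le1$. So $\E\exp(-c\ell\tau^2Y_1^2)\lesssim1/(\ell\tau)$. Altogether $\Gamma(t)\lesssim(\ell\tau)^{-s}+\tau^{s/2}$, which gives \eqref{eq:Gamma}.

\medskip\noindent\textbf{Step 3: A multiplicative inequality.}
Now tilt the joint law of the environment and the signs by $e^{\ip\theta S}/M(\theta)$. This density is at most $e^{4\sqrt m\|\theta\|}$. If the constant in $\|\theta\|\le c\sqrt m$ is small, the exceptional sets below therefore keep exponentially small probability. Given the environment, the signs remain independent, with $\P(\varepsilon_k=1)\in[1/4,3/4]$. So each sign can be generated by using a fair sign with probability $1/2$, and a suitably biased sign otherwise.

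Let $\chi$ be the tilted characteristic function of $T$ given the environment. Take two independent copies of the signs. Let $J$ be the set of indices at which both copies use fair signs and agree, and $J'$ the set at which both use fair signs and disagree. The law of $(J,J')$ depends neither on $\theta$ nor on the environment. Both sets have at least $m_0/10$ elements, except with probability $e^{-cm}$.

Given $J$, $J'$ and the other signs, the two copies of $S$ are $S_J+S_{J'}$ and $S_J-S_{J'}$ plus constants, with independent fair signs on $J\cup J'$. In the phase of $\chi(t)\chi(t')$, the only term involving both sums is $2(t-t')\ip{S_J}{S_{J'}}$. Apply \eqref{eq:symm} and \eqref{eq:Gamma}, and use Markov's inequality for the conditional probability that $(J,J')$ violates \eqref{eq:Gamma}. Outside a set of environments of probability $e^{-cm}$, we get
\begin{equation}\label{eq:mult}
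|\chi(t)\chi(t')|\lesssim\min(|t-t'|,m/|t-t'|)^{-402}\qquad\text{for all }t\ne t'.
\end{equation}
An additive term $e^{-cm}$ has been absorbed, since the right side is at least $m^{-201}$.

\medskip\noindent\textbf{Step 4: Integration.}
Fix such an environment. Taking $t'=0$ gives $|\chi(t)|\lesssim(1+|t|)^{-402}$ for $|t|\le\sqrt m$. For $0<y<1$, let $\mathcal T_y=\{t\in[\sqrt m,m]:|\chi(t)|>y\}$ and $H=Cy^{-1/4}$. By \eqref{eq:mult}, any two points of $\mathcal T_y\cup\{0\}$ are either less than $H$ or more than $m/H$ apart.

If $H\le\sqrt m$, then $\mathcal T_y\subset(m/H,m]$. This interval is covered by at most $H$ intervals of length $m/H$, each meeting $\mathcal T_y$ in a set of diameter at most $H$. Thus $\int_{\mathcal T_y}dt/t\le H^3/m\lesssim y^{-3/4}/m$. If $H>\sqrt m$, then $y\lesssim m^{-2}$, and the same integral is at most $\log m$. Integrating over $y$ gives
\[
\int_{\sqrt m}^m|\chi(t)|\frac{dt}t\lesssim\frac1m.
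\]
It follows that $\int_{-m}^m|\chi(t)||1-\omega(t)|\,dt/|t|\lesssim1/m$. Also, the conditional law of $T$ convolved with $\varkappa$ has density bounded by $\int|\chi|\,\omega\lesssim1$. Proposition \ref{prop:esseen} now gives the required bound for the conditional law. The total variation of $\varkappa$ does not depend on $m$, so the exceptional environments contribute $O(e^{-cm})$. Averaging over environments completes the proof.\qed

\section{Auxiliary Results}\label{app:aux}

\begin{prop}[Barvinok \cite{Ba}]\label{prop:barv}
If every entry of a complex square matrix is within $0.195$ of $1$, then its permanent is nonzero.
\end{prop}

\begin{prop}[Koksma--Hlawka inequality and Halton's bound; see \cite{Nie,Ha}]\label{prop:KH}
For every grid and every $F\in C^d([0,1]^d)$,
\[
\Big|\int F\,d\sigma_N\Big|\le D_N\sum_{\emptyset\ne J\subset\{1,\dots,d\}}\int_{[0,1]^J}|\partial_JF(x_J,\mathbf 1)|\,dx_J.
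\]
For the Halton grid and $N\ge2$, $D_N\le C_d(\log N)^d/N$.
\end{prop}

\begin{prop}[Esseen's inequality; see {\cite[Section XVI.3]{Fe}}]\label{prop:esseen}
Let $\mu$ be a probability measure on $\mathbb R$. Let $\mu'$ be a finite signed measure of total mass one, with density bounded in modulus by $B$. There is an absolute constant $C$ such that, for all $H>0$,
\[
\sup_y|(\mu-\mu')(-\infty,y]|\le C\int_{-H}^H\frac{|\hat\mu(t)-\hat\mu'(t)|}{|t|}\,dt+\frac{CB}H.
\]
\end{prop}

\begin{prop}[Tail of a weighted chi-square sum; see \cite{Zo}]\label{prop:tail}
With $z_*=1/(2\eta)$, as $x\to\infty$,
\[
\P(T_\infty>x)=\frac{(z_*x)^{r/2-1}e^{-z_*x}}{\Gamma(r/2)}\prod_{\eta_j<\eta}(1-\eta_j/\eta)^{-1/2}\,\big(1+O(1/x)\big).
\]
\end{prop}

To obtain the stated remainder, write $T_\infty=\eta\chi_r^2+Q$ and note that $\E e^{(z_*+c)Q}<\infty$. On $\{Q\le x/2\}$, use the expansion of the gamma tail. On $\{Q>x/2\}$, use $\P(\eta\chi_r^2>x-Q\mid Q)\lesssim x^{r/2}e^{-z_*(x-Q)}$.

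\end{document}
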